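# Efficient, affine equivariant independent component analysis of tensors under second moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit theorem for tensorial JADE requires orthogonal mixing, eighth moments, equal source variances and a kurtosis condition. We construct an affine equivariant estimator of the unmixing directions that is asymptotically normal under arbitrary invertible mixing. It needs only finite source variances and identifiability. We compute its limiting covariance and prove that it is optimal. Its variance can be smaller than that of tensorial JADE by a factor proportional to the number of entries in a face of the tensor. In the original equal-variance model, fourth moments suffice for the scales to be estimated efficiently too.

## 1. Previous results and what is new

In the tensor independent component model, a random tensor with independent entries is multiplied along each mode by an unknown invertible matrix.

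Virta, Li, Nordhausen and Oja [1, Theorem 2] proved asymptotic normality of their estimator TJADE, which improves on TFOBI [2]. Virta, Lietzén, Ilmonen and Nordhausen [3] obtained the same limit law with a faster algorithm. They describe it as having the lowest limiting variance among known tensorial methods, and they record the conjecture that tensorial ICA cannot be affine equivariant. I know of no stronger limit theorem for this model.

| | TJADE [1], k-TJADE [3] | This paper |
|---|---|---|
| Mixing in the limit theorem | orthogonal | any invertible |
| Moments | eight | two (four for the limit law of the scales) |
| Source variances | equal | arbitrary |
| Condition on the sources | at most one face per mode has zero mean excess kurtosis | identifiability, which is necessary |
| Limiting covariance | suboptimal in general | optimal |

For vector data, the efficient score is due to Amari and Cardoso [4]. Chen and Bickel [5, Theorem 3.1] attained the information bound. They identify finite variance and finite Fisher information as the minimal regularity conditions. Their theorem also needs the smoothness and tail conditions C3–C7, and they regard C4–C7 as far from necessary. For other efficiency results in the vector model, see [6–8]. Vector methods allow only one Gaussian entry in the whole tensor. Specialized to vectors, our theorem removes C3–C7 for the unmixing directions. It also covers discrete sources and infinite Fisher information.

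The construction uses several known ideas:

- characteristic function contrasts [9, 10];
- Cox's penalized score estimator [11];
- adaptive one-step estimation, with a small training sample [12, 13];
- separation of Gaussian sources by their variance profiles [14];
- equivariance of the log-determinant criterion for Kronecker covariances [15].

The last of these already gives an equivariant standardization, so I do not claim that part of the conjecture's refutation as new. The new results are Theorems 1 and 2 and Corollary 3.

## 2. Model, estimator and results

### 2.1 The model

Let $\mathcal I=[p_1]\times\dots\times[p_r]$, $p=|\mathcal I|\ge2$ and $\rho_m=p/p_m$. The dimensions are fixed, and tensors are identified with vectors in $\mathbb R^{\mathcal I}$.

Once a mode $m$ is fixed, we write an index as $a=(k,j)$, where $k=a_m$ and $j$ collects the other coordinates. The entries with a given $k$ form *face $k$*. We write $\operatorname{avg}_j=\rho_m^{-1}\sum_j$ and often suppress $m$.

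We use three sets.

- $\mathcal K$ is the closed subgroup of $GL(p)$ consisting of the products $M_1\otimes\dots\otimes M_r$.
- $\mathcal R\subset\mathcal K$ consists of the products of signed permutation matrices.
- $\mathcal A$ is the space of arrays of the form $\eta_a=\sum_m\eta_{m,a_m}$.

The positive diagonal matrices in $\mathcal K$ are exactly $D(\eta)=\operatorname{diag}(e^{\eta_a})$ with $\eta\in\mathcal A$.

We observe $n$ independent copies of
$$X=\mu+\Omega Z,\qquad \Omega\in\mathcal K .$$
Throughout, the entries of $Z$ are independent and centred, with variances $\sigma_a^2\in(0,\infty)$. The function
$$\eta\mapsto\sum_a(e^{2\eta_a}\sigma_a^2-2\eta_a)\tag{1}$$
is strictly convex and coercive on $\mathcal A$. By absorbing a diagonal matrix into $\Omega$, we assume without loss of generality that its minimizer is $0$. Equivalently, $\operatorname{avg}_j\sigma_{kj}^2=1$ for every face of every mode.

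Our only further assumption is the following.

**(ID)** No mode has two distinct faces $k,l$ that are both entirely Gaussian and satisfy $\sigma_{kj}=\sigma_{lj}$ for all $j$.

The model of [1] is the case $\sigma_a\equiv1$. There (ID) is Assumption 3 of [1], which is weaker than the kurtosis condition.

### 2.2 Measuring the error

For matrices $\theta_1,\dots,\theta_r$ with zero diagonals, put $K(\theta)=\bigotimes_m(I+\theta_m)$. Every $M\in\mathcal K$ with positive diagonal has a unique representation
$$M=D(\eta)K(\theta),\qquad \eta_a=\log M_{aa},\qquad \theta_{mkl}=(M_m)_{kl}/(M_m)_{kk}\quad(k\ne l).$$

For general $M\in\mathcal K$, let $\theta(M),\eta(M)$ be the coordinates of the element of $\mathcal RM$ that has positive diagonal and smallest $|\theta|$, with ties broken lexicographically. This removes the usual ambiguity of sign and order. If $M=D(\eta)K(\theta)$ with $\theta$ small, the selected element is $M$ itself.

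For an unmixing estimator $W$, the *direction error* is $\theta(W\Omega)$ and the *scale error* is $\eta(W\Omega)$.

### 2.3 Information quantities

Put
$$\Psi_a(f)=2\mathbb Ef'(Z_a)-\mathbb Ef(Z_a)^2,\qquad J_a=\sup_{f\in C_c^\infty}\Psi_a(f).$$
By [16, Theorem 4.2], $J_a<\infty$ if and only if $Z_a$ has an absolutely continuous density $\pi_a$ whose score $\varphi_a=-\pi_a'/\pi_a$ has a finite second moment. In that case $J_a=\mathbb E\varphi_a(Z_a)^2$. Integration by parts with a cutoff then gives
$$\mathbb Ef'(Z_a)=\mathbb Ef(Z_a)\varphi_a(Z_a)\tag{2}$$
for all $f\in C^1$ with $f(Z_a)\in L^2$ and $f'(Z_a)\in L^1$.

In particular, $\mathbb E\varphi_a(Z_a)=0$ and $\mathbb EZ_a\varphi_a(Z_a)=1$. Hence $J_a\sigma_a^2\ge1$. Equality forces $\varphi_a(Z_a)=Z_a/\sigma_a^2$, and then (2) with $f(z)=e^{isz}$ shows that $Z_a$ is Gaussian.

For each mode and $k\neq l$, define
$$h_{kl}=\big(\operatorname{avg}_jJ_{kj}\sigma_{lj}^2\big)^{-1},\qquad 1/\infty=0.$$
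By Cauchy–Schwarz,
$$(h_{kl}h_{lk})^{-1}\ge \operatorname{avg}_j(\sigma_{lj}^2/\sigma_{kj}^2)\cdot\operatorname{avg}_j(\sigma_{kj}^2/\sigma_{lj}^2)\ge1 .$$
Equality holds throughout exactly when the pair $k,l$ violates (ID). So (ID) says that $h_{kl}h_{lk}<1$ for all pairs.

Define
$$\xi_{kl}=h_{kl}\operatorname{avg}_j\varphi_{kj}(Z_{kj})Z_{lj},\qquad
\psi_{kl}=-\frac{\xi_{kl}-h_{kl}\xi_{lk}}{1-h_{kl}h_{lk}},$$
where $h_{kl}\varphi_{kj}$ means $0$ if $h_{kl}=0$. Then
$$\mathbb E\xi_{kl}^2=h_{kl}/\rho_m,\qquad \mathbb E\xi_{kl}\xi_{lk}=h_{kl}h_{lk}/\rho_m.\tag{3}$$
Let $\psi$ collect all the $\psi_{mkl}$, and let $\Sigma=\operatorname{Cov}\psi$.

For the scales, suppose that $\sigma_a\equiv1$ and that all $v_a=\mathbb EZ_a^4-1$ are finite. Let
$$\mathcal A_0=\{\eta\in\mathcal A:\eta_a=0\text{ whenever }v_a=0\}.$$
Let $\Pi x$ be the minimizer over $\eta\in\mathcal A_0$ of $\sum_{a:v_a>0}(x_a-\eta_a)^2/v_a$, and put
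$$\psi^\circ=-\tfrac12\,\Pi\big((Z_a^2-1)_a\big).$$

### 2.4 The estimator

The tuning is the same for all source laws:
$$N=\lceil n^{3/4}\rceil,\qquad \delta=n^{-1/3},\qquad L=\log n,\qquad \tau(y)=L\tanh(y/L).$$
Write $P_N$, $P_*$ and $P_n$ for averages over the first $N$ observations (the training sample), the remaining observations, and all observations. Empirical covariances carry the same subscripts. Covariances of complex variables are taken without conjugation.

Let $\bar X$ and $S$ be the training mean and covariance. If $S$ is singular, put $\widehat W=I$. The probability of this event does not depend on $(\mu,\Omega)$ and tends to zero. Otherwise proceed as follows.

**Step 1: pilot.** Put $\Delta(\Gamma)=\operatorname{tr}\Gamma-\log\det\Gamma-p$, which is nonnegative, and
$$Q_N(W)=\max_{a\ne b}\ \sup_{s,t\in\mathbb R}e^{-s^2-t^2}\big|\operatorname{Cov}_N\big(e^{is(WX)_a},e^{it(WX)_b}\big)\big|.$$
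Let $\widetilde W$ minimize $Q_N(W)+\delta\Delta(WSW^\top)$ over $\mathcal K$.

The criterion is continuous and has compact sublevel sets, so its minimizers form a nonempty compact set. Choose the minimizer for which $(W(X_i-\bar X))_{i\le N}$ is lexicographically smallest. This choice is unique and measurable. Put $Y_i=\widetilde W(X_i-\bar X)$ for all $i\le n$.

**Step 2: scores.** Let $H$ be the Sobolev space $H^3(\mathbb R)$. For each $a$, let $g_a$ be the unique maximizer over $H$ of
$$2P_Ng'(Y_a)-P_Ng(Y_a)^2-L^{-1}\|g\|_H^2 .$$

**Step 3: one Newton step.** For each mode and $k\neq l$, write $a=(k,j)$ and $b=(l,j)$, and put
$$\begin{aligned}
T_{kl}&=\operatorname{avg}_j\operatorname{Cov}_*(g_a(Y_a),\tau(Y_b)),\\
A_{kl}&=\operatorname{avg}_j\big[P_*g_a'(Y_a)\cdot\operatorname{Cov}_*(\tau(Y_b),Y_b)\big],\\
B_{kl}&=\operatorname{avg}_j\big[\operatorname{Cov}_*(g_a(Y_a),Y_a)\cdot P_*\tau'(Y_b)\big].
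\end{aligned}$$
Solve $A_{kl}F_{kl}+B_{kl}F_{lk}=T_{kl}$. This is one $2\times2$ system for each unordered pair; use the value zero if the system is singular. With $F_{kk}=0$, put
$$\check W=\Big(\bigotimes_m e^{-F_m}\Big)\widetilde W.$$

**Step 4: scales.** Let $s_a$ and $\beta_a$ be the standard deviation and standardized fourth moment of $(\check WX)_a$ under $P_n$. Put $w_a=(\beta_a-1+1/n)^{-1}$. Let $\Pi_wx$ minimize $\sum_aw_a(x_a-\eta_a)^2$ over $\eta\in\mathcal A$. The estimator is
$$\widehat W=D(-\Pi_w\log s)\,\check W .$$
Step 4 does not affect the directions. It can be omitted when the variances are unrestricted, since scale is then only a convention.

### 2.5 Results

**Theorem 1.**

(a) On every sample with nonsingular $S$, whether or not it comes from the model,
$$\widehat W(MX_1+x,\dots,MX_n+x)=\widehat W(X_1,\dots,X_n)M^{-1}\qquad(M\in\mathcal K,\ x\in\mathbb R^{\mathcal I}).$$

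(b) Under (ID), for every $\mu$ and $\Omega$,
$$\theta(\widehat W\Omega)=P_n\psi+o_P(n^{-1/2}),\qquad\text{so}\qquad\sqrt n\,\theta(\widehat W\Omega)\Rightarrow\mathcal N(0,\Sigma).$$
The matrix $\Sigma$ is block diagonal. The block of $(\theta_{mkl},\theta_{mlk})$ is
$$\frac1{\rho_m(1-h_{kl}h_{lk})}\begin{pmatrix}h_{kl}&-h_{kl}h_{lk}\\-h_{kl}h_{lk}&h_{lk}\end{pmatrix}.\tag{4}$$

(c) If also $\sigma_a\equiv1$, then $\eta(\widehat W\Omega)\to0$ in probability. If in addition the fourth moments are finite, then
$$\eta(\widehat W\Omega)=P_n\psi^\circ+o_P(n^{-1/2}).$$
The scale and direction errors are then jointly asymptotically normal and asymptotically independent.

In particular, if one entry of face $k$ has infinite Fisher information, then $\theta_{mkl}(\widehat W\Omega)=o_P(n^{-1/2})$ for every $l\ne k$. A single uniform, exponential or discrete entry is enough.

**Theorem 2.** Assume (ID) in parts (a)–(c), and let $W_n$ be any sequence of $\mathcal K$-valued estimators.

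(a) Let $G\sim\mathcal N(0,\Sigma)$. Even if $W_n$ may use $\mu$ and the law of $Z$, for every $c>0$,
$$\lim_{C\to\infty}\liminf_{n\to\infty}\sup_{\substack{\Omega'\in\mathcal K\\ \|\Omega'-\Omega\|\le C/\sqrt n}}\mathbb E_{\Omega'}\min\{n|\theta(W_n\Omega')|^2,c\}\ \ge\ \mathbb E\min\{|G|^2,c\}.$$
The estimator $\widehat W$ attains equality.

(b) If $W_n$ is equivariant as in Theorem 1(a) and $\sqrt n\,\theta(W_n\Omega)$ has a limit law, that law is the convolution of $\mathcal N(0,\Sigma)$ with a probability measure.

(c) In the model with $\sigma_a\equiv1$ and finite fourth moments, there is a submodel through the true law that is differentiable in quadratic mean and has efficient influence function $(\psi,\psi^\circ)$. Thus $\widehat W$ attains the information bound for directions and scales jointly.

(d) If (ID) fails, no estimator satisfies $\theta(W_n\Omega)\to0$ in probability for every $\Omega$.

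**Corollary 3.** Assume the hypotheses of [1, Theorem 2], and let $\kappa_k$ be the mean excess kurtosis of face $k$. The asymptotic variances of $\theta_{mkl}$ satisfy
$$\mathrm{ASV}_{\rm TJADE}\ \ge\ \mathrm{ASV}_{\widehat W}+\Big(1-\frac1{\rho_m}\Big)\frac{\kappa_k^2(\kappa_k+2)+\kappa_l^2(\kappa_l+2)}{(\kappa_k^2+\kappa_l^2)^2}.\tag{5}$$

The last term is nonnegative. For fixed kurtoses greater than $-2$, it stays bounded away from zero as $\rho_m$ grows, whereas (4) is $O(1/\rho_m)$ for fixed $h$.

In the proofs, constants may depend on the dimensions and the law of $Z$, but not on $n$. Limits of random quantities are in probability.

## 3. The pilot

Replacing $X_i$ by $MX_i+x$ and $W$ by $WM^{-1}$ changes neither the criterion nor the tie-breaking rule in Step 1. Thus $\widetilde W$ is equivariant and the $Y_i$ are invariant. The later steps multiply $\widetilde W$ on the left by functions of the $Y_i$. This proves Theorem 1(a).

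In Sections 3–5 we may therefore take $\mu=0$ and $\Omega=I$.

**Lemma 4.** Under (ID), if $M\in\mathcal K$ and the entries of $MZ$ are pairwise independent, then $M=RD(\eta)$ for some $R\in\mathcal R$ and $\eta\in\mathcal A$.

*Proof.* Fix a mode and write $M=M_m\otimes M'$. Let $b_j$ be the columns of $M'$, and let $\Gamma_j=\operatorname{diag}(\sigma_{kj}^2)_k$. The matrix
$$\operatorname{Cov}(MZ)=\sum_j(M_m\Gamma_jM_m^\top)\otimes b_jb_j^\top$$
is diagonal. The matrices $b_jb_j^\top$ are linearly independent, so every $M_m\Gamma_jM_m^\top$ is diagonal. Hence every $M_m\Gamma_j\Gamma_{j'}^{-1}M_m^{-1}$ is diagonal. Each row of $M_m$ is therefore a left eigenvector of every $\Gamma_j\Gamma_{j'}^{-1}$.

Suppose that some row has nonzero entries in columns $k\ne l$. Then $\sigma_{kj}^2/\sigma_{lj}^2$ does not depend on $j$, and by our normalization it equals $1$. By (ID), one of the two faces, say $k$, contains a non-Gaussian entry $Z_{kj}$.

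The Darmois–Skitovich theorem [17, Theorem 3.1.1] states that if two linear forms in independent variables are independent, then every variable occurring in both is Gaussian. So column $(k,j)$ of $M$ has just one nonzero entry, and the same holds for column $k$ of $M_m$.

Since $M_m\Gamma_jM_m^\top$ is diagonal, $M_m$ is orthogonal up to row and column scalings. In an orthogonal matrix, an entry that is the only nonzero one in its column is also the only nonzero one in its row. This is a contradiction. Every row of every $M_m$ therefore has exactly one nonzero entry. ∎

Write $\|f\|_{C^2}=\max_{i\le2}\|f^{(i)}\|_\infty$.

**Lemma 5.** Let $V$ have independent centred entries, with $\mathbb E|V|^2\le C$. Let $Y=K(E)V+c$, where $E$ and $c$ are deterministic and $|E|+|c|\le\varepsilon\le1$. For $a=(k,j)$ and $b=(l,j)$ with $k\ne l$,
$$\begin{aligned}\operatorname{Cov}(f(Y_a),g(Y_b))={}&E_{kl}\,\mathbb Ef'(V_a)\operatorname{Cov}(g(V_b),V_b)\\&+E_{lk}\operatorname{Cov}(f(V_a),V_a)\,\mathbb Eg'(V_b)+O(\|f\|_{C^2}\|g\|_{C^2}\varepsilon^2).\end{aligned}$$

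*Proof.* Put $U=Y-V$, so that $\mathbb E|U|^2=O(\varepsilon^2)$. Expand $f(x)g(y)$, $f(x)$ and $g(y)$ to first order at $(V_a,V_b)$. Up to the stated error, the covariance equals
$$\operatorname{Cov}(f'(V_a)U_a,g(V_b))+\operatorname{Cov}(f(V_a),g'(V_b)U_b).$$
Here $U_a=c_a+\sum_{a'\ne a}K(E)_{aa'}V_{a'}$. By independence, only $a'=b$ contributes to the first covariance, and $K(E)_{ab}=E_{kl}$. The second covariance is treated in the same way. ∎

**Lemma 6.** Under (ID), with probability tending to one there is an $R\in\mathcal R$, depending on the training sample, such that
$$R\widetilde W=K(E)D,\qquad |E|\le C\delta,$$
where $D=\operatorname{diag}(d_a)\in\mathcal K$ and $D\to I$.

*Proof.* Let $Q$ be the population version of $Q_N$. Uniformly on bounded sets of matrices,
$$|Q_N-Q|=O_P\big(\sqrt{\log N/N}\big)=o_P(\delta).\tag{6}$$
To see this, note that the region $s^2+t^2>\log N$ contributes $O(1/N)$. On its complement it suffices to bound the difference between the empirical and true characteristic functions of $Z$ on a ball of radius $C\sqrt{\log N}$. This difference has Lipschitz constant at most $P_N|Z|+\mathbb E|Z|=O_P(1)$. Hoeffding's inequality and a union bound over a $1/N$-net of polynomial size give (6).

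*Consistency.* Let $\Gamma=\operatorname{Cov}Z$. We have $S\to\Gamma$ and $Q(I)=0$. Comparing $\widetilde W$ with $I$ gives
$$Q_N(\widetilde W)+\delta\Delta(\widetilde WS\widetilde W^\top)\le\delta\big(\Delta(\Gamma)+o_P(1)\big).$$
So, with probability tending to one, $\widetilde W$ lies in a fixed compact subset of $\mathcal K$, and
$$Q(\widetilde W)\le C\delta,\qquad \Delta(\widetilde W\Gamma\widetilde W^\top)\le\Delta(\Gamma)+o_P(1).\tag{7}$$

Suppose $M\in\mathcal K$ satisfies $Q(M)=0$ and $\Delta(M\Gamma M^\top)\le\Delta(\Gamma)$. Then $M=RD(\eta)$ by Lemma 4, and $\eta=0$ because $0$ uniquely minimizes (1). By compactness, $\operatorname{dist}(\widetilde W,\mathcal R)\to0$. Thus $R\widetilde W=K(E)D$ with $(E,D)\to(0,I)$.

*Rate.* Let $\chi_a$ be the characteristic function of $Z_a$. Fix $s,t$ and apply Lemma 5 with $V=DZ$, $c=0$, $f=e^{is\cdot}$ and $g=e^{it\cdot}$. As $(E,D)\to(0,I)$, the covariance equals
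$$E_{kl}\,s\chi_a(s)\chi_b'(t)+E_{lk}\,t\chi_a'(s)\chi_b(t)+o(|E|).\tag{8}$$

Suppose the linear part of (8) vanishes for all $j,s,t$. Dividing by $t$ and letting $t\to0$ gives
$$E_{lk}\chi_a'(s)=E_{kl}\sigma_b^2\,s\chi_a(s).$$
Dividing by $s$ and letting $s\to0$ gives $E_{lk}\sigma_a^2=-E_{kl}\sigma_b^2$. Averaging over $j$ yields $E_{lk}=-E_{kl}$.

If this number is nonzero, then for every $j$ we have $\sigma_a=\sigma_b$ and $\chi_a'(s)=-\sigma_a^2s\chi_a(s)$. Face $k$ is then Gaussian, and by symmetry so is face $l$. This contradicts (ID).

The linear forms in (8) therefore have trivial common kernel, and so does some finite subfamily. It follows that $Q(K(E)D)\ge c_0|E|$ near $(0,I)$, for some $c_0>0$. Since $Q(R\widetilde W)=Q(\widetilde W)$, the lemma follows from (7). ∎

The norm of $H$ is invariant under reflection, and $\tau$ is odd. Consequently, replacing $\widetilde W$ by $R\widetilde W$ in Steps 2–4 replaces $F_m$ by $R_mF_mR_m^\top$ and $\widehat W$ by $R\widehat W$. We may therefore assume $R=I$.

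We have $\bar X=O_P(N^{-1/2})=o_P(\delta)$. So on a training-sample event whose probability tends to one,
$$Y=K(E)V+c,\qquad V=DZ,\qquad |E|+|c|\le C\delta,\qquad \tfrac12\le d_a\le2.\tag{9}$$
We work on this event. In particular, $|Y-V|\le C\delta(1+|Z|)$.

## 4. The estimated scores

In this section and the next, expectations and $L^q$ norms refer to a fresh copy of $Z$, with the training sample held fixed. Put
$$f_a(z)=d_ag_a(d_az),\qquad \alpha_a=\mathbb Ef_a'(Z_a),\qquad \alpha_{kl}^*=\operatorname{avg}_j\alpha_{(k,j)}\sigma_{lj}^2 .$$
Dividing by $\alpha^*_{kl}$ lets us treat finite and infinite information together.

**Lemma 7.** We have $\|g_a\|_{C^2}\le CL$ and $\alpha_a\to J_a\in(0,\infty]$. Moreover $1/\alpha^*_{kl}\to h_{kl}$, and for $a=(k,j)$,
$$\big\|f_a(Z_a)/\alpha^*_{kl}-h_{kl}\varphi_a(Z_a)\big\|_{L^2}\to0.\tag{10}$$

*Proof.* Sobolev's inequality gives $\|g\|_{C^2}\le C\|g\|_H$. Comparing $g_a$ with $0$ in Step 2 gives
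$$L^{-1}\|g_a\|_H^2\le2P_Ng_a'(Y_a)\le C\|g_a\|_H.$$
Hence $\|g_a\|_H\le CL$.

The functionals $f\mapsto f(z)$ and $f\mapsto f'(z)$ are represented by elements of $H$ whose norms are bounded uniformly in $z$. If $k_z$ represents the first, then $f(z)^2=\langle f\otimes f,k_z\otimes k_z\rangle$. An average of $N$ independent copies of a bounded Hilbert-space variable has variance $O(1/N)$. Therefore
$$\sup_{\|f\|_H\le1}\Big(|(P_N-\mathbb E)f'(Z_a)|+|(P_N-\mathbb E)f(Z_a)^2|\Big)=O_P(N^{-1/2}).$$

By (9), the map $g\mapsto f=d_ag(d_a\,\cdot)$ and its inverse are uniformly bounded on $H$. On the ball $\|g\|_H\le CL$, replacing $Y_a$ by $d_aZ_a$ changes the criterion of Step 2 by $O_P(L^2\delta)$. Hence, uniformly on that ball,
$$d_a^2\big(2P_Ng'(Y_a)-P_Ng(Y_a)^2\big)=\Psi_a(f)+O_P(L^2\delta).$$

Fix $f_0\in C_c^\infty$. Compare $g_a$ with $f_0(\cdot/d_a)/d_a$, whose penalty is $O(1/L)$. This gives $\Psi_a(f_a)\ge\Psi_a(f_0)-o_P(1)$. Also $\Psi_a\le J_a$ on $H$, because $C_c^\infty$ is dense in $H$. Since $f_0$ was arbitrary, $\Psi_a(f_a)\to J_a$.

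If $J_a<\infty$, then (2) gives $\Psi_a(f_a)=J_a-\mathbb E(f_a-\varphi_a)^2(Z_a)$. So $f_a(Z_a)\to\varphi_a(Z_a)$ in $L^2$, and $\alpha_a\to J_a$ by (2). If $J_a=\infty$, then $2\alpha_a\ge\Psi_a(f_a)\to\infty$. Thus $1/\alpha^*_{kl}\to h_{kl}$ in all cases, and (10) follows when $h_{kl}>0$.

If $h_{kl}=0$, then $\alpha^*_{kl}\to\infty$. With probability tending to one, all $\Psi_a(f_a)$ are positive, so $\mathbb Ef_a(Z_a)^2\le2\alpha_a\le C\alpha^*_{kl}$. Hence
$$\mathbb E\big(f_a(Z_a)/\alpha^*_{kl}\big)^2\le C/\alpha^*_{kl}\to0.\qquad∎$$

## 5. Proof of Theorem 1(b) and (c)

### Directions

Condition on the training sample. All conditional bounds below are uniform on the event (9). Note that $\|\tau\|_{C^2}\le CL$.

Let $A^0_{kl}$ and $B^0_{kl}$ be obtained from $A_{kl}$ and $B_{kl}$ by replacing $Y$ by $V$ and empirical moments by expectations. Consider the variables
$$g_a(Y_a),\quad g_a'(Y_a),\quad g_a(Y_a)Y_a,\quad \tau(Y_b),\quad\tau'(Y_b),\quad\tau(Y_b)Y_b.$$
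Each differs from its $V$-version by $O(L\delta)$ in $L^1$, and each $V$-version has $L^2$ norm $O(L)$. Also $P_*Y=O_P(\delta)$. These bounds use only second moments of $Z$.

Each factor in $A_{kl}$ and $B_{kl}$ is thus $O_P(L)$ and lies within $O_P(L\delta)$ of its counterpart. Therefore
$$A_{kl}=A^0_{kl}+O_P(L^2\delta),\qquad B_{kl}=B^0_{kl}+O_P(L^2\delta).\tag{11}$$

Next put
$$\zeta_{kl}=\operatorname{avg}_j\big(g_a(V_a)-\mathbb Eg_a(V_a)\big)\big(\tau(V_b)-\mathbb E\tau(V_b)\big),$$
which has mean zero. Define $\zeta^Y_{kl}$ in the same way with $Y$ in place of $V$. We have three estimates:

- $T_{kl}=P_*\zeta^Y_{kl}+O_P(L^2/n)$, from replacing the empirical centring by the true one.
- $\|\zeta_{kl}^Y-\zeta_{kl}\|_{L^2}=O(L^2\delta)$, so $(P_*-\mathbb E)(\zeta^Y_{kl}-\zeta_{kl})=O_P(L^2\delta n^{-1/2})$.
- $\mathbb E\zeta^Y_{kl}=A^0_{kl}E_{kl}+B^0_{kl}E_{lk}+O(L^2\delta^2)$, by Lemma 5.

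Combining them with (11) and $|E|\le C\delta$ gives
$$T_{kl}-A_{kl}E_{kl}-B_{kl}E_{lk}=P_*\zeta_{kl}+O_P(L^2\delta^2).\tag{12}$$
Here $L^2\delta^2=n^{-2/3}\log^2n=o(n^{-1/2})$. Because Step 3 estimates the actual derivatives of the estimating equations, (12) needs no convergence rate for the scores.

By dominated convergence, $\tau(V_b)\to Z_b$ in $L^2$ and $\mathbb E\tau'(V_b)\to1$. Also $g_a(V_a)=f_a(Z_a)/d_a$ and $\mathbb Eg_a'(V_a)=\alpha_a/d_a^2$. All $\alpha_a$ are positive with probability tending to one. Lemma 7 therefore gives
$$A^0_{kl}/\alpha^*_{kl}\to1,\qquad B^0_{kl}/\alpha^*_{kl}\to h_{kl},\qquad \|\zeta_{kl}/\alpha^*_{kl}-\xi_{kl}\|_{L^2}\to0 .$$
By the conditional Chebyshev inequality,
$$P_*\zeta_{kl}/\alpha^*_{kl}=P_*\xi_{kl}+o_P(n^{-1/2}).$$

Divide the two equations of Step 3 by $\alpha^*_{kl}$ and $\alpha^*_{lk}$ respectively. By (11), their matrix converges to $\begin{pmatrix}1&h_{kl}\\h_{lk}&1\end{pmatrix}$, which is invertible by (ID). Since $1/\alpha^*_{kl}=O_P(1)$, equation (12) becomes
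$$(1+o_P(1))(F-E)_{kl}+(h_{kl}+o_P(1))(F-E)_{lk}=P_*\xi_{kl}+o_P(n^{-1/2}).$$
Solving the pair of equations and using $N/n\to0$, we obtain
$$E-F=P_*\psi+o_P(n^{-1/2})=P_n\psi+o_P(n^{-1/2}).$$

In particular $F=O_P(\delta)$, so
$$\check W=\Big(\bigotimes_m\big(I+E_m-F_m+O_P(\delta^2)\big)\Big)D .$$
Right multiplication by $D\to I$ multiplies each coordinate of $\theta$ by $1+o_P(1)$. Step 4 leaves $\theta$ unchanged. This proves the expansion in (b).

Each $\xi_{kl}$ is a sum of products of centred functions of two entries $Z_a,Z_b$. The pair $\{a,b\}$ determines $m$ and $\{k,l\}$, so different blocks are uncorrelated. Formula (4) follows from (3), and the central limit theorem completes the proof of (b).

### Scales

Now let $\sigma_a\equiv1$. We first recall why $\|\Pi_w\|$ is bounded over all positive weights [18]. Let the columns of $U$ form a basis of $\mathcal A$. By Cramer's rule and the Cauchy–Binet formula, $\Pi_wx$ is a convex combination of the vectors $UU_\Lambda^{-1}x_\Lambda$. Here $\Lambda$ runs over the row sets of the invertible maximal square submatrices $U_\Lambda$, and the coefficients are proportional to $\det(U_\Lambda)^2\prod_{a\in\Lambda}w_a$. There are finitely many such sets, which gives the bound.

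Write $\check W=D(\check\eta)K(\check\theta)$, where $\check\theta=O_P(n^{-1/2})$. The full-sample covariance $S_n$ of $Z$ tends to $I$, and $K(\check\theta)$ has unit diagonal. Hence
$$s_a^2=e^{2\check\eta_a}\big((S_n)_{aa}+o_P(n^{-1/2})\big).$$
Since $\Pi_w\check\eta=\check\eta$,
$$\eta(\widehat W)=-\tfrac12\Pi_w\big((\log(S_n)_{aa})_a\big)+o_P(n^{-1/2}).\tag{13}$$
This tends to zero.

With finite fourth moments, $\log(S_n)_{aa}=P_n(Z_a^2-1)+o_P(n^{-1/2})$ and $w_a\to1/v_a\in(0,\infty]$.

Let $x$ vanish wherever $v_a=0$. We claim that $\Pi_wx\to\Pi x$ as $w\to1/v$. The vectors $\Pi_wx$ are bounded. Their weighted residual sums of squares are at most those of $\Pi x$, which have a finite limit. So every limit point lies in $\mathcal A_0$ and minimizes the limiting criterion. It therefore equals $\Pi x$, which proves the claim.

When $v_a=0$, we have $Z_a^2-1=0$ almost surely. The claim and (13) thus give the expansion in (c). Finally, $\psi^\circ$ is a sum of functions of single entries of $Z$, so it is uncorrelated with $\psi$. ∎

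## 6. Proof of Theorem 2

We use the following standard results [19, Theorems 8.8 and 8.11]. Consider a model that is differentiable in quadratic mean, with score $\ell$ and nonsingular information. Consider a parameter with derivative matrix $\dot\gamma$. Its efficient influence function is the unique vector $\tilde\psi$ whose components lie in the span of $\ell$ and which satisfies $\mathbb E\tilde\psi\ell^\top=\dot\gamma$. The law $\mathcal N(0,\operatorname{Cov}\tilde\psi)$ is a convolution factor of the limit law of every regular estimator. Its risk is also a local asymptotic minimax lower bound for every bowl-shaped loss.

**A submodel of shears.** Let $\nu_a$ be Lebesgue measure if $J_a<\infty$, and the law of $Z_a$ otherwise. Let $q=\prod_aq_a$ be the square root of the density of $Z$ with respect to $\nu=\bigotimes_a\nu_a$.

If $J_a<\infty$, then $q_a\in H^1(\mathbb R)$ and $q_a'=-\varphi_aq_a/2$. This follows by letting $\varepsilon\downarrow0$ in the derivative of $(\pi_a+\varepsilon)^{1/2}$.

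For such an $a$ and any $b\neq a$, the shears $z_a\mapsto z_a+tz_b$ preserve $\nu$. They act by composition as a strongly continuous unitary group on $L^2(\nu)$. The norm $\|q_a(\cdot+x)-q_a-xq_a'\|_2$ is $o(|x|)$ as $x\to0$, and it is always at most $2|x|\|q_a'\|_2$. Since $\mathbb EZ_b^2<\infty$, dominated convergence shows that the orbit of $q$ is differentiable at $t=0$, with derivative $-\varphi_a(z_a)z_bq/2$.

Let $\mathcal T=\{(m,k,l):h_{mkl}>0\}$. For $t\in\mathbb R^{\mathcal T}$, let $M(t)\in\mathcal K$ be the product, in a fixed order, of the maps that add $t_{mkl}$ times face $l$ to face $k$. Each such map is a product of shears of the kind just considered.

For finitely many of these unitary operators,
$$U_1\cdots U_dq-q=\sum_iU_1\cdots U_{i-1}(U_iq-q).\tag{14}$$
By strong continuity, the derivatives add. Hence the model with mixing matrix $\Omega_t=\Omega M(t)^{-1}$ is differentiable in quadratic mean at $t=0$, with scores
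$$\ell_{mkl}=-\sum_j\varphi_{kj}(Z_{kj})Z_{lj}=-\rho_m\xi_{kl}/h_{kl}.$$

Each component of $\psi$ lies in the span of these scores. By (3),
$$\mathbb E\psi_i\ell_{i'}=\mathbf 1\{i=i'\}\qquad\text{for all }i\text{ and all }i'\in\mathcal T.\tag{15}$$
So the information is nonsingular, and $\psi$ is the efficient influence function for $t$, padded with zeros outside $\mathcal T$. If $\mathcal T$ is empty, then $\Sigma=0$ and the lower bounds in (a) and (b) are trivial.

**Parts (a) and (b).** Regard $\theta(W_n\Omega)$ as an estimator of the padded vector $t$. We have $W_n\Omega=W_n\Omega_tM(t)$ and $M(t)=K(t)+O(|t|^2)$. Whenever $t$ and $\theta(W_n\Omega_t)$ are $O(n^{-1/2})$, it follows that
$$\theta(W_n\Omega)-t=\theta(W_n\Omega_t)+O(1/n).\tag{16}$$
Thus, uniformly for $|t|\le C/\sqrt n$,
$$\min\{n|\theta(W_n\Omega_t)|^2,c\}\ge\min\{n|\theta(W_n\Omega)-t|^2,c\}-o(1).$$
The minimax theorem gives the bound in (a).

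For an equivariant estimator, the law of $\theta(W_n\Omega')$ under $\Omega'$ does not depend on $\Omega'$, apart from the negligible event that $S$ is singular. Together with Theorem 1(b), this gives equality in (a) for $\widehat W$. Together with (16), it shows that the estimator in (b) is regular. The convolution theorem then gives (b).

**Part (c).** For each $a$ with $v_a>0$, tilt the law of $Z_a$ by a density proportional to $1+\tanh(\lambda_a(z^2-1))$. This family is differentiable in quadratic mean at $0$, with score $z^2-1$ [19, Example 25.16]. Its variance is continuously differentiable in $\lambda_a$, with derivative $v_a$ at $0$.

For small $u\in\mathcal A_0$, we can therefore choose $\lambda_a=-2u_a/v_a+o(|u|)$ so that entry $a$ has standard deviation $e^{-u_a}$. Entries with $v_a=0$ are left unchanged.

Mix the tilted tensor by $\Omega M(t)^{-1}$. After centring and standardizing the sources, the resulting law belongs to the unit-variance model, with unmixing matrix $D(u)M(t)\Omega^{-1}$. Condition (ID) persists for small $u$, because non-Gaussian laws stay non-Gaussian under small tilts. The coordinates $(\theta,\eta)$ of $D(u)M(t)$ are $(t,u)+O(|t|^2)$.

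The argument of (14) gives joint differentiability in quadratic mean. The score in direction $u$ is
$$\ell_u=-2\sum_{a:v_a>0}u_a(Z_a^2-1)/v_a .$$
Expanding $\Pi$ in a basis of $\mathcal A_0$ that is orthonormal for the weights $1/v_a$ shows that the components of $\psi^\circ$ lie in the span of these scores. Moreover,
$$\mathbb E\psi^\circ\ell_u=\Pi u=u,\qquad\mathbb E\psi^\circ\ell_{mkl}=0,\qquad\mathbb E\psi\,\ell_u=0 .$$
With (15), this proves (c).

**Part (d).** Suppose faces $k,l$ of mode $m$ violate (ID). Let $O\in\mathcal K$ rotate the $(k,l)$-plane of that mode by $\pi/4$. Then $OZ$ and $Z$ have the same law, so $\Omega$ and $\Omega O$ give the same law of the data. But $\theta(W\Omega)$ and $\theta(W\Omega O)$ cannot both be small. ∎

The vector $\psi$ is orthogonal to every sum of square-integrable functions of single entries of $Z$. By Le Cam's third lemma, the limit law in Theorem 1(b) is therefore unchanged under $n^{-1/2}$-perturbations of the source laws along paths differentiable in quadratic mean. So the direction estimator is also regular with respect to the unknown source laws.

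## 7. Proof of Corollary 3, and examples

A Gaussian face has zero mean excess kurtosis, so the hypotheses of [1] imply (ID).

Put $x_j=Z_{kj}$, $y_j=Z_{lj}$ and $\omega=\kappa_k^2+\kappa_l^2$. For an entry $x$, write $\mathsf H(x)=x^3-3x-\mathbb Ex^3$. Collecting terms in [1, Theorem 2], the influence function of TJADE for $\theta_{mkl}$ is $\psi'+\psi''$, where
$$\begin{aligned}
\psi'&=\omega^{-1}\operatorname{avg}_j\big[\kappa_k(\mathsf H(x_j)-\kappa_kx_j)y_j-\kappa_l\mathsf H(y_j)x_j\big],\\
\psi''&=\omega^{-1}\operatorname{avg}_j\sum_{i\ne j}\big[\kappa_k(x_i^2-1)-\kappa_l(y_i^2-1)\big]x_jy_j .
\end{aligned}$$

Two signs are misprinted in the March 2016 version of [1]. The term $\hat\psi_{k'k}$ in its Theorem 2 should have a minus sign, as in the proof given there. The factor $\bar\kappa_k-2$ in its Corollary 1 should be $\bar\kappa_k+2$.

By (2), $\mathbb E\psi'\ell_{kl}=1$ if $h_{kl}>0$, and $\mathbb E\psi'\ell_{lk}=0$ if $h_{lk}>0$. Comparing with (15) shows that $\psi'-\psi_{kl}$ is orthogonal to these scores, and hence to $\psi_{kl}$.

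The summands of $\psi''$ are products of centred functions of distinct triples of entries. They are therefore orthogonal to one another and to $\psi'$. It follows that
$$\operatorname{Var}(\psi'+\psi'')=\operatorname{Var}\psi_{kl}+\operatorname{Var}(\psi'-\psi_{kl})+\operatorname{Var}\psi''.$$
Since $\operatorname{avg}_i\operatorname{Var}(x_i^2)=\kappa_k+2$, the variance of $\psi''$ is the last term of (5). ∎

**Examples.**

1. For standardized Laplace entries, $J_a=2$, $\kappa_k=3$ and $\mathbb EZ_a^6=90$. This gives
$$\mathrm{ASV}_{\widehat W}=\frac2{3\rho_m},\qquad \mathrm{ASV}_{\rm TJADE}=\frac{13}{4\rho_m}+\frac5{18}\Big(1-\frac1{\rho_m}\Big).$$
The ratio is $39/8+5(\rho_m-1)/12$. It exceeds $111$ for a $16\times16\times16$ tensor.

2. In Setting 1 of [1, Section V-B], every face contains a uniform or exponential entry. The whole direction error of $\widehat W$ is then $o_P(n^{-1/2})$, while that of TJADE has exact order $n^{-1/2}$.

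3. A Gaussian $2\times2$ matrix with variances $\begin{pmatrix}3/2&1/2\\1/2&3/2\end{pmatrix}$ satisfies (ID), although all its fourth cumulants vanish. Here $h_{kl}=3/5$, and each direction coordinate has asymptotic variance $15/32$.

**Scope.** The results concern fixed dimensions and a fixed source law. By equivariance, they are uniform in $(\mu,\Omega)$. Step 1 is a nonconvex global minimization, and I make no claim about its computational cost. Any training-sample pilot satisfying the conclusion of Lemma 6 for $\widetilde W\Omega$ gives the same limit laws.

## References

1. J. Virta, B. Li, K. Nordhausen, H. Oja. JADE for tensor-valued observations. arXiv:1603.05406.
2. J. Virta, B. Li, K. Nordhausen, H. Oja. Independent component analysis for tensor-valued data. *J. Multivariate Anal.* 162 (2017). arXiv:1602.00879.
3. J. Virta, N. Lietzén, P. Ilmonen, K. Nordhausen. Fast tensorial JADE. *Scand. J. Statist.* 48 (2021). arXiv:1808.00791.
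4. S. Amari, J.-F. Cardoso. Blind source separation: semiparametric statistical approach. *IEEE Trans. Signal Process.* 45 (1997).
5. A. Chen, P. J. Bickel. Efficient independent component analysis. *Ann. Statist.* 34 (2006), 2825–2855.
6. P. Ilmonen, D. Paindaveine. Semiparametrically efficient inference based on signed ranks in symmetric independent component models. *Ann. Statist.* 39 (2011).
7. M. Hallin, C. Mehta. R-estimation for asymmetric independent component analysis. *J. Amer. Statist. Assoc.* 110 (2015).
8. *Estimation of independent component analysis systems.* arXiv:2511.04273 (2025).
9. J. Eriksson, V. Koivunen. Characteristic-function-based independent component analysis. *Signal Process.* 83 (2003).
10. A. Chen, P. J. Bickel. Consistent independent component analysis and prewhitening. *IEEE Trans. Signal Process.* 53 (2005), 3625–3632.
11. D. D. Cox. A penalty method for nonparametric estimation of the logarithmic derivative of a density function. *Ann. Inst. Statist. Math.* 37 (1985).
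12. C. J. Stone. Adaptive maximum likelihood estimators of a location parameter. *Ann. Statist.* 3 (1975).
13. P. J. Bickel. On adaptive estimation. *Ann. Statist.* 10 (1982).
14. D.-T. Pham, J.-F. Cardoso. Blind separation of instantaneous mixtures of nonstationary sources. *IEEE Trans. Signal Process.* 49 (2001).
15. P. Hoff, A. McCormack, A. R. Zhang. Core shrinkage covariance estimation for matrix-variate data. *J. R. Stat. Soc. B* 85 (2023).
16. P. J. Huber. *Robust Statistics.* Wiley, 1981.
17. A. M. Kagan, Yu. V. Linnik, C. R. Rao. *Characterization Problems in Mathematical Statistics.* Wiley, 1973.
18. A. Ben-Tal, M. Teboulle. A geometric property of the least squares solution of linear equations. *Linear Algebra Appl.* 139 (1990).
19. A. W. van der Vaart. *Asymptotic Statistics.* Cambridge University Press, 1998.
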